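\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\poly}{\mathrm{poly}}

\title{Pseudorandomness with Few Negations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many NOT gates a circuit needs in order to produce pseudorandomness. We prove the following.
\begin{enumerate}
\item For every $\eps>0$, a pseudorandom generator from $n$ bits to $(1+\eps)n$ bits needs an unbounded number of negations, regardless of circuit size. With $n^{1+\eps}$ output bits it needs $\log\log\log n-O(1)$ negations, while $\log\log n+\omega(1)$ suffice if one-way functions exist.
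\item If one-way functions exist, then some weak pseudorandom function has polynomial-size circuits with a single negation. Unconditionally, so does some small-bias generator. In both cases one negation is optimal.
\end{enumerate}
Guo, Malkin, Oliveira and Rosen~\cite{GMOR} asked whether one negation suffices for a pseudorandom generator. Our first result gives a negative answer for every linear stretch, and in particular for length-doubling generators; sublinear stretch remains open. Previously, only generators with no negations at all had been ruled out.

The lower bound rests on a version of Harris' inequality that holds inside a monotone subset of the hypercube. The constructions use a monotone map from the hypercube onto a poset that contains an exponentially large antichain.
\end{abstract}

\section{Introduction}
We consider circuits with AND and OR gates of fan-in two, NOT gates (\emph{negations}) and constants. A circuit without negations is \emph{monotone}. We order $\bits^n$ coordinatewise, denote the uniform measure on it by $\mu$, and call $V\subseteq\bits^n$ an \emph{up-set} if $1_V$ is monotone. Logarithms are to base $2$, and $[\mathcal{E}]$ is the indicator of $\mathcal{E}$.

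A \emph{pseudorandom generator} is a polynomial-time family $G\colon\bits^n\to\bits^M$, with $M>n$, whose output on a uniform seed cannot be distinguished from uniform by polynomial-size circuits with non-negligible advantage. A \emph{small-bias generator} only has to fool parities, again up to negligible error. A \emph{weak pseudorandom function} is a polynomial-time family $F\colon\bits^n\times\bits^n\to\bits$ with the following property. For a uniform key $w$ and polynomially many independent uniform inputs $x^1,x^2,\ldots$, the examples $(x^j,F(w,x^j))$ are indistinguishable from examples labeled by independent uniform bits. We ask how many negations are needed to compute each of these objects.

\subsection{Prior Works}
Markov~\cite{Markov} showed that $\lceil\log(n+1)\rceil$ negations suffice for any function of $n$ bits. Fischer~\cite{Fischer} made this efficient: the complements of $N$ bits can all be computed by a circuit of size $\poly(N)$ with $\lceil\log(N+1)\rceil$ negations.

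Goldreich and Izsak~\cite{GI} proved that one-way functions can be monotone (if they exist), but that pseudorandom generators cannot. Guo, Malkin, Oliveira and Rosen~\cite{GMOR} began a quantitative study, continued in~\cite{MSSV}. They showed that pseudorandom functions, for which the distinguisher chooses the inputs, need $\log n-O(1)$ negations. They also showed that small-bias generators and weak pseudorandom functions cannot be monotone, the latter by the weak learner of~\cite{BBL}.

Whether a single negation suffices for a pseudorandom generator was asked in~\cite{GMOR}, and the question is highlighted again in~\cite{CGGKW}. For weak pseudorandom functions with one negation, Chen, Guo, Li, Lin and Sun~\cite{CGLLS} gave an attack in time $\exp(\tilde{O}(n^{1/3}))$ and asked how hard such functions can be. As far as we know, the best lower bound for either primitive was one negation. In the other direction, Fischer's theorem and padding give $\delta\log n$ negations for any constant $\delta>0$; to get $O(\log\log n)$ in this way one has to assume subexponential hardness.

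\subsection{Main Results}
Our lower bounds use only very simple tests. Given $G\colon\bits^n\to\bits^M$, write $\chi_i=2G_i-1$. We call $G$ \emph{$d$-balanced} if $|\E\prod_{i\in S}\chi_i|\leq 1/M$ whenever $1\leq|S|\leq d$. A pseudorandom generator, or a small-bias generator, is $4$-balanced for all large $n$.

\begin{thm}\label{thm:linear}
For all $t\in\mathbb{N}$ and $\eps>0$, the following holds for large enough $n$. If $G\colon\bits^n\to\bits^M$ is $4$-balanced and is computed by a circuit with $t$ negations, then $M<(1+\eps)n$.

In particular, no length-doubling pseudorandom generator is computable with one negation, or with any constant number of negations.
\end{thm}

For longer outputs we have an explicit bound, and a construction that uses few negations under the minimal assumption.

\begin{thm}\label{thm:poly}
If $G\colon\bits^n\to\bits^M$ is $2$-balanced and is computed with $t$ negations, then $\log(M/n)\leq 18\cdot 2^{2^t}$. Thus for fixed $\eps>0$, output length $n^{1+\eps}$ requires $\log\log\log n-O(1)$ negations.
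\end{thm}

\begin{thm}\label{thm:prg}
Assume that one-way functions exist. Let $M(n)>n$ be a polynomial, and let $t(n)=\log\log n+\omega(1)$ be computable in time $\poly(n)$. Then some pseudorandom generator with $M(n)$ output bits has polynomial-size circuits with at most $t(n)$ negations.
\end{thm}

For the other two primitives we determine the exact number of negations.

\begin{thm}\label{thm:wprf}
If one-way functions exist, then there is a weak pseudorandom function computed by polynomial-size circuits with one negation. The circuits take both the key and the argument as inputs.
\end{thm}

\begin{thm}\label{thm:sbg}
There is a generator from $n$ bits to $n+1$ bits, with bias $2^{-n^{\Omega(1)}}$, that is computed by polynomial-size circuits with one negation.
\end{thm}

We do not resolve the question of~\cite{GMOR} for pseudorandom generators with $n+o(n)$ output bits. By Theorem~\ref{thm:sbg}, parity tests cannot give a negative answer throughout that range.

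\subsection{Our Technique}
The lower bounds use only one property of circuits with few negations, which goes back to Markov~\cite{Markov}.

\begin{lemma}\label{lem:layers}
If $G$ is computed with $t$ negations, then there is a monotone map $\nu\colon\bits^n\to\{0,\ldots,2^t-1\}$ such that $G(x)\leq G(y)$ whenever $x\leq y$ and $\nu(x)=\nu(y)$.
\end{lemma}
\begin{proof}
Order the NOT gates topologically, let $a_i(x)$ be the input to the $i$th one, and put $\nu=\sum_i2^{t-i}a_i$. Let $x\leq y$, and suppose that $i$ is the first index with $a_i(x)\neq a_i(y)$. Once the earlier NOT gates are fixed, $a_i$ is computed by a monotone circuit. Hence $a_i(x)<a_i(y)$, and so $\nu(x)<\nu(y)$. If there is no such $i$, then $\nu(x)=\nu(y)$, and the same reasoning gives $G(x)\leq G(y)$.
\end{proof}

We call the level sets of $\nu$ \emph{layers}. Inside a layer, every change of an output bit along an upward edge increases the Hamming weight of the output. That weight is concentrated, so there can be few such changes. We show that this forces the output bits to behave like monotone juntas on some layer. If there are $(1+\eps)n$ of them, then many pairs share an influential variable and are therefore correlated. This is carried out in Section~\ref{sec:lower}.

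For the constructions, let $P_k=\{\bot\}\cup\bits^k\cup\{\top\}$ be the poset in which $\bot$ is least, $\top$ is greatest, and the elements of $\bits^k$, called \emph{labels}, are pairwise incomparable.

\begin{definition}\label{def:flat}
A \emph{$(k,W)$-flat embedding} is a monotone map $\phi\colon\bits^s\to P_k$ such that, for a uniform input:
\begin{enumerate}
\item $\frac1W-\frac{k^2}{W^2}\leq\Pr[\phi\neq\bot]\leq\frac1W$ and $\Pr[\phi=\top]\leq\frac{k^2}{W^2}$.
\item All labels are equally likely.
\item A monotone circuit of size $\poly(k,W)$ computes $[\phi\neq\bot]$, $[\phi=\top]$, and $2k$ further bits, called \emph{rails}, that equal $z_1,\ldots,z_k,\neg z_1,\ldots,\neg z_k$ whenever $\phi$ is a label $z$.
\end{enumerate}
\end{definition}

By De Morgan's laws, any circuit acting on labels becomes a monotone circuit, at most twice as large, acting on their rails. So if we split the input into blocks and apply $\phi$ to each, then cryptographic computations on the labels need no negations. Negations are needed only to deal with the blocks that are mapped to $\bot$ or $\top$.

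Blockwise monotone maps from the hypercube onto another ordered set were used by Braverman, Khot, Kindler and Minzer~\cite{BKKM} for monotonicity testing, with a chain as the target. The idea that negations are free on an antichain is due to Berkowitz~\cite{Berkowitz}, and~\cite{GI} apply it to the middle slices of many blocks. A middle slice would not do for us, because we need $\top$ to be much rarer than the labels.

\section{Constructions from Flat Embeddings}\label{sec:upper}
In this section we construct flat embeddings and prove Theorems~\ref{thm:prg},~\ref{thm:wprf} and~\ref{thm:sbg}. We use the fact that threshold functions have polynomial-size monotone circuits. We also use the fact that one-way functions imply pseudorandom generators of any polynomial stretch, as well as pseudorandom functions~\cite{HILL,GGM}.

\subsection{An Embedding from Paths in a Layered Graph}
\begin{lemma}\label{lem:flat}
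If $W\geq2k^2$ is a power of $2$, then there is a $(k,W)$-flat embedding with $s\leq(k+1)W^2\log W$.
\end{lemma}
\begin{proof}
Take a source, then $k$ columns of $W$ vertices each, then a sink, with all directed edges from each of these to the next. Name the vertices of each column by strings in $\bits^{\log W}$. Give every edge $\log W$ input bits of its own, and call it open if they all equal $1$. Let $Z$ be the number of open paths from the source to the sink. Put $\phi=\bot$ if $Z=0$ and $\phi=\top$ if $Z\geq2$. If $Z=1$, let $\phi$ list the first bits of the names of the $k$ inner vertices of the open path. This map is monotone, and the second item of Definition~\ref{def:flat} holds by symmetry.

There are $W^k$ paths, each with $k+1$ edges, so $\E Z=1/W$. Fix a path and a nonempty set $S$ of columns that consists of $j$ maximal intervals. At most $W^{|S|}$ paths differ from the fixed one exactly on $S$, and each of them has $|S|+j$ new edges. There are at most $k^{2j}$ such sets $S$, so
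\[
\E\binom Z2\leq\frac1{2W}\sum_{j\geq1}\left(\frac{k^2}{W}\right)^j\leq\frac{k^2}{W^2}.
\]
The first item follows from $Z-\binom Z2\leq[Z\geq1]\leq Z$ and $[Z\geq2]\leq\binom Z2$.

For each vertex, a monotone circuit computes whether it lies on an open source--sink path, by propagating reachability in both directions. Now $Z\geq1$ exactly when some vertex does, and $Z\geq2$ exactly when two vertices of one column do. Each rail is the OR of these bits over half of a column.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:prg}.}
Put $L=2^t$. Decreasing $t$ if necessary, we may assume that $L\leq\log^2n$ and $L/\log n\to\infty$. Let $k=\lfloor n^{1/10}\rfloor$ and let $W\in[4k^2,8k^2)$ be a power of $2$. Apply the embedding of Lemma~\ref{lem:flat} to $m=WL/16$ disjoint blocks of the seed; this uses $O(k^7\log^3n)=o(n)$ bits.

Let $b_1,\ldots,b_{2m}$ be the bits $[\phi\neq\bot]$ and $[\phi=\top]$ of all the blocks, and let $\Sigma$ be their sum. By Fischer's theorem, $t$ negations suffice to complement the $L-1$ bits $[\Sigma\geq j]$, $1\leq j\leq L-1$. This gives $[\Sigma=j]$ for every $j\leq L-2$. Whenever $\Sigma\leq L-2$ we have, as in~\cite{Berkowitz},
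\[
\neg b_i=\bigvee_{j=0}^{L-2}[\Sigma=j]\wedge[\Sigma-b_i\geq j].
\]
In that case we can, with no further negations, select the first block that is mapped to a label $z$ and output $G_0(z)$. Here $G_0\colon\bits^k\to\bits^{M(n)}$ is any pseudorandom generator.

A block is mapped to a label with probability at least $1/(2W)$, so the probability that none is labeled is at most $e^{-L/32}$. If $\Sigma\geq L-1$, then at least $L/2$ blocks avoid $\bot$, which has probability at most $\binom{m}{L/2}W^{-L/2}\leq(e/8)^{L/2}$. Both bounds are negligible. Conditioned on neither event happening, $z$ is uniform, so the output is pseudorandom.\qed

\subsection{Cancelling the Bias with One Negation}
Our weak pseudorandom function has the form $H_1\wedge\neg H_0$, with $H_0,H_1$ monotone. The acceptance probability of each $H_c$ drifts upwards with the input, and this drift is noticeable. We arrange for the two drifts to be equal up to an exponentially small error.

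Let $k$ be large, put $N=k^7$ and $r=k^4$, and define
\[
\mathcal{B}=\{(a,b)\in\mathbb{Z}^2:|a-N|\leq k^4,\ 0\leq b\leq k\},
\qquad
Q_{a,b}(p)=\Pr[b+\Bin(a-b,p)\geq r].
\]

\begin{lemma}\label{lem:thresholds}
There are functions $h_0\leq h_1$ from $\mathcal{B}$ to $\{0,\ldots,2^k\}$, nondecreasing in both arguments and computable in time $\poly(k)$, such that for all $(a,b)\in\mathcal{B}$,
\[
\left|Q_{a,b}\big(2^{-k}h_1(a,b)\big)-Q_{a,b}\big(2^{-k}h_0(a,b)\big)-\tfrac12\right|\leq2N\cdot2^{-k}.
\]
\end{lemma}
\begin{proof}
If $1\leq j\leq N'/2$, then $\Pr[\Bin(N',p)=j]\leq1/\sqrt j$ for all $p$. Indeed, the maximum is attained at $p=j/N'$, where Stirling's formula bounds it by $\sqrt{N'/(2\pi j(N'-j))}$. Therefore, for neighboring points of $\mathcal{B}$ and every $p$,
\begin{align*}
Q_{a+1,b}(p)-Q_{a,b}(p)&=\frac{r-b}{a-b+1}\Pr[\Bin(a-b+1,p)=r-b]\leq2k^{-5},\\
Q_{a,b+1}(p)-Q_{a,b}(p)&=(1-p)\Pr[\Bin(a-b-1,p)=r-b-1]\leq2k^{-2}.
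\end{align*}
Put $\sigma(a,b)=\frac14+2k^{-5}(a-N)+2k^{-2}b$. On $\mathcal{B}$ we have $|\sigma-\frac14|\leq4/k<\frac14$. By the two inequalities above, $Q_{a,b}(p)-\sigma(a,b)$ is nonincreasing in $a$ and in $b$, for every fixed $p$.

For $c\in\bits$, let $h_c(a,b)$ be the least $h\in\{0,\ldots,2^k\}$ with $Q_{a,b}(2^{-k}h)-\sigma(a,b)\geq c/2$. It exists and is positive, since $Q_{a,b}$ increases from $0$ to $1$. It can be found by binary search, it is nondecreasing in $a$ and $b$, and $h_0\leq h_1$. Finally, $Q_{a,b}$ is $a$-Lipschitz and $a\leq2N$, so $Q_{a,b}(2^{-k}h_c(a,b))$ exceeds $\sigma(a,b)+c/2$ by at most $2N\cdot2^{-k}$.
\end{proof}

We now describe the circuit. Let $\{f_\kappa\colon\bits^k\to\{0,\ldots,2^k-1\}\}_{\kappa\in\bits^{2k}}$ be an efficiently computable family. Let $W\in[8k^9,16k^9)$ be a power of $2$, let $\phi$ be the $(2k,W)$-flat embedding of Lemma~\ref{lem:flat}, and put $m=NW^2$. The key $w=(w_1,\ldots,w_m)$ and the input $x=(x_1,\ldots,x_m)$ each consist of $m$ blocks. We call an index $i$
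\begin{itemize}
\item \emph{off} if $\phi(w_i)=\bot$ or $\phi(x_i)=\bot$;
\item \emph{live} if both $\phi(w_i)$ and $\phi(x_i)$ are labels;
\item \emph{on} otherwise.
\end{itemize}
Let $A$ be the number of indices that are not off, and let $B$ be the number that are on. Both are sums of bits that have small monotone circuits.

For a live index, let $\kappa_i=\phi(w_i)$ and let $z_i$ be the first $k$ bits of $\phi(x_i)$. Define $e_{i,h}$ to be $0$ if $i$ is off, $1$ if $i$ is on, and $[f_{\kappa_i}(z_i)<h]$ if $i$ is live. If $C_{i,h}$ is the monotone circuit that computes the last bit from the rails, then
\[
e_{i,h}=[i\text{ is on}]\vee\big([i\text{ is not off}]\wedge C_{i,h}\big).
\]
Hence $E_h=[\sum_ie_{i,h}\geq r]$ has a monotone circuit of size $\poly(k)$. Define
\[
H_c=\bigvee_{(a,b)\in\mathcal{B}}[A\geq a]\wedge[B\geq b]\wedge E_{h_c(a,b)},
\qquad
F(w,x)=H_1\wedge\neg H_0.
\]
This circuit has size $\poly(k)$ and one negation.

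\begin{lemma}\label{lem:ideal}
Replace the functions $f_{\kappa_i}$ by independent uniformly random functions, one for each $i$. Then for a uniform key, $q$ uniform examples of $F$ are within statistical distance $q^22^{-\Omega(k)}$ of examples labeled by independent uniform bits.
\end{lemma}
\begin{proof}
For uniform $(w,x)$, both $A$ and $B$ are binomial. By Definition~\ref{def:flat},
\[
N-1\leq N(1-4k^2/W)^2\leq\E A\leq N,
\qquad
\E B\leq m\cdot2\cdot\frac1W\cdot\frac{4k^2}{W^2}\leq1.
\]
Chernoff's bound and $\Pr[B>k]\leq1/(k+1)!$ show that $(A,B)\in\mathcal{B}$ except with probability $2^{-\Omega(k)}$. Also, a given index is live in two given examples with the same $z_i$ with probability at most $2^{-k}$. So except with probability $q2^{-\Omega(k)}+mq^22^{-k}$, every example has $(A,B)\in\mathcal{B}$ and no random function is evaluated twice at the same point.

Fix a key and inputs for which this holds. The $q$ values of $F$ are then independent. Since $E_h$ is nondecreasing in $h$ and $h_c$ is nondecreasing on $\mathcal{B}$, in each example $H_c=E_{h_c(A,B)}$. In particular $H_0\leq H_1$. As $\Pr[E_h=1]=Q_{A,B}(2^{-k}h)$, Lemma~\ref{lem:thresholds} shows that each value of $F$ is within $2N\cdot2^{-k}$ of a uniform bit.
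\end{proof}

\paragraph{Proof of Theorem~\ref{thm:wprf}.}
Given $n$, take the largest $k$ for which the $m$ blocks fit into $n$ bits, and ignore the other bits. Then $k=n^{\Omega(1)}$. Let $\{f_\kappa\}$ be a pseudorandom function family. Conditioned on which key blocks are mapped to $\bot$, to $\top$ and to labels, the labels are independent and uniform. They affect the examples only through evaluations of the functions $f_{\kappa_i}$. A hybrid argument over $i=1,\ldots,m$ therefore replaces these functions by random ones at negligible cost, and Lemma~\ref{lem:ideal} completes the proof.\qed

\paragraph{Proof of Theorem~\ref{thm:sbg}.}
Take $f_{(\alpha,\beta)}(z)=\alpha z+\beta$ over $\mathbb{F}_{2^k}$. This family is pairwise independent, so for $q=2$ the conclusion of Lemma~\ref{lem:ideal} holds for $F$ itself. The generator is $(w,x)\mapsto(w,x,F(w,x))$, with $k=n^{\Omega(1)}$ and any unused seed bits copied to the output. A nonempty parity that avoids the last bit, or contains an unused bit, is unbiased. For characters $\psi(w)$ and $\psi'(x)$, Cauchy--Schwarz gives
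\[
\Big(\E_{w,x}\,\psi(w)\psi'(x)(-1)^{F(w,x)}\Big)^2
\leq\E_{w,x,x'}\,\psi'(x)\psi'(x')(-1)^{F(w,x)+F(w,x')}\leq2^{-\Omega(k)},
\]
which covers the remaining parities.\qed

\section{Lower Bounds for Generators}\label{sec:lower}
\subsection{Theorem~\ref{thm:linear}: Proof Overview}
Consider the highest layer whose measure does not tend to $0$. Up to a set of vanishing measure it is an up-set $V$, and $G$ is monotone on it. After trimming $V$ slightly, we show that a typical output bit has bounded total influence \emph{inside} $V$.

If $V$ were the whole cube, Friedgut's theorem~\cite{Friedgut} would make such a bit close to a junta. We could then finish with Harris' inequality~\cite{Harris}, which says that nondecreasing functions on the cube have nonnegative covariance. There are two obstacles. The set $V$ may itself have total influence of order $\sqrt n$, and Harris' inequality can fail after conditioning on $V$.

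To get around them, note that an output bit splits $V$ into two parts. One part is an up-set, and the other violates monotonicity on few edges. The parts are disjoint, so they are negatively correlated. Ding and Mossel~\cite{DM} used this tension to prove that up-sets expand (see also~\cite{FF}), and it already gives Theorem~\ref{thm:poly}. For Theorem~\ref{thm:linear} we need more. We show that if the violations are only $O(1)$ per vertex on average, then the negative correlation must be caused by an influential variable. This yields a junta approximation inside $V$, and from it a correlation inequality inside $V$.

\subsection{Correlation Inequalities}
In this section $f$ and $g$ take values in $\bits$. Write $D_jf(x)=f(x^{j\to1})-f(x^{j\to0})$, and define
\[
\Inf_j(f)=\Pr[D_jf\neq0],\qquad I(f)=\sum_j\Inf_j(f),\qquad I^-(f)=\sum_j\Pr[D_jf=-1].
\]
We take Fourier expansions in the variables $\xi_j=2x_j-1$, so that $\Inf_j(f)=2\E[f\xi_j]$ when $f$ is monotone. The noise operator $T_\rho$ multiplies $\hat f(S)$ by $\rho^{|S|}$. We use the hypercontractive inequality~\cite[Chapter 9]{OD}: $\|T_\rho h\|_q\leq\|h\|_2$ for $q\geq2$ and $0\leq\rho\leq1/\sqrt{q-1}$. We also use the identity
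\begin{equation}\label{eq:cov}
\Cov(f,g)=\frac14\int_0^1\sum_j\langle T_\rho D_jf,D_jg\rangle\,d\rho,
\end{equation}
which holds because the integrand equals $4\sum_{S\neq\emptyset}|S|\rho^{|S|-1}\hat f(S)\hat g(S)$. Semigroup identities of this kind are a standard route to correlation inequalities; see~\cite{KMSen}.

\begin{lemma}\label{lem:harris}
Let $f$ be monotone and let $g$ be arbitrary.
\begin{enumerate}
\item $\Cov(f,g)\geq-I^-(g)/4$.
\item For all $K,\gamma>0$ there is $\tau=\tau(K,\gamma)>0$, independent of $n$, $f$ and $g$, such that if $I^-(g)\leq K$ and $\max_j\Inf_j(f)\leq\tau$, then $\Cov(f,g)\geq-\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi(\rho)=\sum_j\langle T_\rho D_jf,[D_jg=-1]\rangle$. Since $0\leq T_\rho D_jf\leq1$, we have $\Phi(\rho)\leq I^-(g)$, and~\eqref{eq:cov} gives $-\Cov(f,g)\leq\frac14\int_0^1\Phi$. This proves the first item.

For the second, fix $\lambda\in(0,1)$ with $(1-\lambda^2)K\leq\gamma$, so that $\int_{\lambda^2}^1\Phi\leq\gamma$. Put $h_j=T_\lambda D_jf$. Then $\|h_j\|_2^2\leq\tau$, and
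\[
\sum_j\|h_j\|_2^2=4\sum_{S\neq\emptyset}|S|\lambda^{2(|S|-1)}\hat f(S)^2\leq\frac{4\,\mathrm{Var}(f)}{1-\lambda^2}\leq\frac1{1-\lambda^2}.
\]
Let $q=1+\lambda^{-2}>2$. For $\rho\leq\lambda^2$, hypercontractivity gives $\|T_\rho D_jf\|_q=\|T_{\rho/\lambda}h_j\|_q\leq\|h_j\|_2$. Applying H\"older's inequality over the pairs $(j,x)$,
\[
\Phi(\rho)\leq\Big(\sum_j\|h_j\|_2^q\Big)^{1/q}K^{1-1/q}\leq\left(\frac{\tau^{q/2-1}}{1-\lambda^2}\right)^{1/q}K^{1-1/q}.
\]
This is at most $\gamma$ if $\tau$ is small enough, and then $-\Cov(f,g)\leq\gamma/2$.
\end{proof}

We view a leaf $\Lambda$ of a decision tree as a subcube, and a random leaf is the one containing a uniform point. Every edge of the cube lies in at most one leaf, so
\begin{equation}\label{eq:restrict}
\E_\Lambda\,I^-(g|_\Lambda)\leq I^-(g).
\end{equation}
The next lemma is a standard regularity statement; compare~\cite{Jones}.

\begin{lemma}\label{lem:tree}
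Let $f$ be monotone and let $\eta,\delta>0$. There is a decision tree of depth at most $d=\lceil1/(\eta^2\delta)\rceil$ such that, with probability at least $1-\delta$ over its leaves $\Lambda$, all influences of $f|_\Lambda$ are at most $\eta$.
\end{lemma}
\begin{proof}
As long as the depth is less than $d$ and the current restriction has a variable of influence greater than $\eta$, query that variable. The conditional expectation of $f$ is a martingale in $[0,1]$, and by monotonicity each query moves it by more than $\eta/2$. Its variance is at most $1/4$, so the expected number of queries is at most $1/\eta^2$. Hence depth $d$ is reached with probability at most $\delta$.
\end{proof}

We can now prove the correlation inequality inside an up-set.

\begin{lemma}\label{lem:relative}
For all $K>0$ and $\gamma\in(0,1)$ there is $\eta=\eta(K,\gamma)>0$ such that the following holds. Let $V$ be an up-set with $\max_j\Inf_j(1_V)\leq\eta$, and let $f_1,f_2\leq1_V$ be monotone. Suppose that for $c=1,2$ there is a function $g_c$ with $I^-(g_c)\leq K$ and $\Pr[g_c\neq1_V-f_c]\leq\eta$. Then for every $j$,
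\[
\mu(V)\,\E[f_1f_2]\geq\E f_1\,\E f_2+\tfrac14\Inf_j(f_1)\Inf_j(f_2)-\gamma.
\]
\end{lemma}
\begin{proof}
Put $\delta=(\gamma/24)^2$, take $\tau=\tau(K/\delta,\delta)$ from Lemma~\ref{lem:harris}, and set $d=\lceil1/(\tau^2\delta)\rceil$ and $\eta=\min(\delta,2^{-d-4}\gamma)$.

We first approximate $f_c$ inside $V$ by a junta. Apply Lemma~\ref{lem:tree} to $f_c$ with parameters $\tau$ and $\delta$. By~\eqref{eq:restrict} and Markov's inequality, with probability at least $1-2\delta$ the leaf $\Lambda$ satisfies both $\max_i\Inf_i(f_c|_\Lambda)\leq\tau$ and $I^-(g_c|_\Lambda)\leq K/\delta$. Lemma~\ref{lem:harris} applies on these leaves. Also $\E[f_cg_c]\leq\eta$, because $f_c(1_V-f_c)=0$. Hence
\[
\E_\Lambda\big[\E[f_c\mid\Lambda]\cdot\E[g_c\mid\Lambda]\big]\leq\E[f_cg_c]+3\delta\leq4\delta.
\]
Let $J_c$ equal $1$ on the leaves where $\E[f_c\mid\Lambda]\geq\E[g_c\mid\Lambda]$, and $0$ on the others. Using $\min(a,b)\leq\sqrt{ab}$ and Jensen's inequality,
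\begin{equation}\label{eq:junta}
\|f_c-1_VJ_c\|_1\leq\E_\Lambda\min\big(\E[f_c\mid\Lambda],\E[g_c\mid\Lambda]\big)+\eta\leq3\sqrt\delta.
\end{equation}

Next we use the fact that $V$ is almost independent of these juntas. Let $S$ consist of $j$ and the variables of the two trees, so that $|S|\leq2^{d+1}$, and write $v=\mu(V)$. Resampling the coordinates in $S$ changes $1_V$ with probability at most $|S|\eta$, so
\begin{equation}\label{eq:indep}
\big\|\E[1_V\mid x_S]-v\big\|_1\leq|S|\eta\leq\gamma/8.
\end{equation}
Put $a_c=\E[f_c\mid x_S]$. Since $J_c$ depends only on $x_S$, inequalities~\eqref{eq:junta} and~\eqref{eq:indep} give
\[
\big|\E[f_1f_2]-v\E[J_1J_2]\big|\leq6\sqrt\delta+\gamma/8,
\qquad
\|a_c-vJ_c\|_1\leq3\sqrt\delta+\gamma/8.
\]
All these functions take values in $[0,1]$, so $|v\E[f_1f_2]-\E[a_1a_2]|\leq12\sqrt\delta+3\gamma/8<\gamma$.

Finally, $a_1$ and $a_2$ are nondecreasing. Applying Harris' inequality for each value of $x_j$, and using $j\in S$,
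\[
\E[a_1a_2]\geq\E\big[\E[f_1\mid x_j]\,\E[f_2\mid x_j]\big]=\E f_1\,\E f_2+\tfrac14\Inf_j(f_1)\Inf_j(f_2).\qedhere
\]
\end{proof}

\subsection{Counting Edges Inside a Layer}
The assumption that $G$ is balanced enters only through the following form of Bessel's inequality.

\begin{lemma}\label{lem:bessel}
Let $\psi_1,\psi_2,\ldots$ be at most $M$ functions from $\bits^n$ to $\{-1,1\}$, with $|\E\psi_i\psi_l|\leq1/M$ for $i\neq l$. Then $\E(\sum_i\psi_i)^2\leq2M$, and $\sum_i\E[1_R\psi_i]^2\leq2$ for every set $R$.
\end{lemma}
\begin{proof}
The absolute row sums of the Gram matrix are at most $2$, so $\E(\sum_ic_i\psi_i)^2\leq2\|c\|_2^2$ for every vector $c$. Taking $c_i=1$ gives the first claim. Taking $c_i=\E[1_R\psi_i]$ gives $\|c\|_2^2=\E[1_R\sum_ic_i\psi_i]\leq\sqrt2\|c\|_2$.
\end{proof}

Let $G$ and $\nu$ be as in Lemma~\ref{lem:layers}, and put $Y=M^{-1/2}\sum_i\chi_i$. If $G$ is $2$-balanced, then Lemma~\ref{lem:bessel} gives
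\begin{equation}\label{eq:tail}
\Pr[|Y|\geq\theta]\leq2/\theta^2\qquad\text{for all }\theta>0.
\end{equation}
Fix a layer $\ell$. For every real $\theta$, the set
\[
V_\theta=\{\nu>\ell\}\cup\{\nu=\ell,\ Y\geq\theta\}
\]
is an up-set. Given $a<b$, define
\begin{equation}\label{eq:setup}
V=V_a,\quad U=V_b,\quad R=V\setminus U,\qquad f_i=1_U+1_RG_i,\quad g_i=1_U+1_R(1-G_i).
\end{equation}
Then $f_i$ is monotone, $f_ig_i=1_U$, and $g_i$ differs from $1_V-f_i$ exactly on $U$. Moreover,
\begin{equation}\label{eq:means}
\E f_i=\mu(U)+\frac{\mu(R)+\E[1_R\chi_i]}2,
\qquad
\E g_i=\mu(U)+\frac{\mu(R)-\E[1_R\chi_i]}2.
\end{equation}

\begin{lemma}\label{lem:edges}
$\displaystyle\sum_{i=1}^MI^-(g_i)\leq2\sqrt{Mn}\int_a^b\mu(V_\theta)^{3/4}\,d\theta$.
\end{lemma}
\begin{proof}
Let $x<y$ be an edge with $g_i(x)=1$ and $g_i(y)=0$. Then $x\in V$ and $y\notin U$. As $V$ and $U$ are up-sets, both $x$ and $y$ lie in $R$, and $G_i(x)<G_i(y)$. Since $G$ is monotone on $R$, the number of such indices $i$ for an edge inside $R$ is $\frac{\sqrt M}2(Y(y)-Y(x))$. Now $Y(y)-Y(x)$ is the length of the set of $\theta\in[a,b]$ for which $x\notin V_\theta$ and $y\in V_\theta$. Summing over edges,
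\[
\sum_iI^-(g_i)\leq\frac{\sqrt M}2\int_a^bI(1_{V_\theta})\,d\theta.
\]
By H\"older's inequality and $\E(\sum_j\xi_j)^4\leq3n^2$, we have $I(1_{V_\theta})=2\E[1_{V_\theta}\sum_j\xi_j]\leq3\sqrt n\,\mu(V_\theta)^{3/4}$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:poly}.}
We may assume that $M\geq n$. Put $\zeta=(n/M)^{1/3}$, $L=2^t$ and $u_\ell=\Pr[\nu\geq\ell]$. For a layer $\ell$, use~\eqref{eq:setup} with $b=-a=\zeta^{-1/2}$. By Lemma~\ref{lem:edges}, the average of $I^-(g_i)$ over $i$ is at most $4\zeta$. By~\eqref{eq:means} and the first item of Lemma~\ref{lem:harris},
\[
\mu(R)^2-\E[1_R\chi_i]^2\leq4\,\E f_i\,\E g_i\leq4\mu(U)+I^-(g_i).
\]
By~\eqref{eq:tail}, $\mu(U)\leq u_{\ell+1}+2\zeta$. Averaging over $i$ and using Lemma~\ref{lem:bessel} together with $1/M\leq\zeta$, we get $\mu(R)^2\leq4u_{\ell+1}+14\zeta$.

Again by~\eqref{eq:tail}, $u_\ell\leq u_{\ell+1}+2\zeta+\mu(R)$. So the numbers $w_\ell=\max(u_\ell,\zeta)\leq1$ satisfy
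\[
w_\ell\leq3w_{\ell+1}+\sqrt{18w_{\ell+1}}\leq8\sqrt{w_{\ell+1}},
\]
that is, $w_{\ell+1}/64\geq(w_\ell/64)^2$. Since $w_0=1$ and $w_L=\zeta$, it follows that $\zeta\geq64^{-2^L}$. Hence $\log(M/n)\leq18\cdot2^L$.\qed

\subsection{Proof of Theorem~\ref{thm:linear}}
We may assume that $\eps\leq1$. Suppose that there are counterexamples for infinitely many $n$. Deleting output bits keeps $G$ $4$-balanced, so we may take $M=\lceil(1+\eps)n\rceil\leq2n$. Pass to a subsequence along which the measure of each of the $2^t$ layers converges. Below, constants do not depend on $n$, and $o(1)$ terms are uniform over the output indices.

\paragraph{Choosing a layer.}
Let $\ell$ be the highest layer whose measure has a positive limit, and call the limit $4p$. Then $u=\Pr[\nu>\ell]=o(1)$. Use~\eqref{eq:setup} with $a=-\sqrt{2/p}$ and $b=\min(u^{-1/2},n)$, so that $b\to\infty$. By~\eqref{eq:tail}, $\mu(V)\geq2p$ for large $n$, and
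\[
\mu(V_\theta)\leq u+2/\theta^2\leq3/\theta^2\qquad\text{for }1\leq\theta\leq b.
\]
In particular $\mu(U)=o(1)$, and the integral in Lemma~\ref{lem:edges} is at most $|a|+6$. Thus
\[
\sum_iI^-(g_i)\leq K_0n,\qquad\text{where }K_0=3(|a|+6).
\]
Set $K_1=4K_0/p$ and $K=2K_1/\eps$. Take $\tau=\tau(K,p^2/10)\leq1$ from Lemma~\ref{lem:harris}, and then $\eta=\eta(K,\tau^2/8)$ from Lemma~\ref{lem:relative}.

\paragraph{Choosing a subcube.}
Apply Lemma~\ref{lem:tree} to $1_V$ with parameters $\eta$ and $p/4$, obtaining a tree of depth at most a constant $d$. Consider the following conditions on a leaf $\Lambda$:
\begin{enumerate}
\item the density $v$ of $V$ in $\Lambda$ is at least $p$;
\item all influences of $1_V|_\Lambda$ are at most $\eta$;
\item $\sum_iI^-(g_i|_\Lambda)\leq K_1n$.
\end{enumerate}
The first holds with probability at least $p$, since $\mu(V)\geq2p$. The second fails with probability at most $p/4$, and so does the third, by~\eqref{eq:restrict}. Fix a leaf that satisfies all three.

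From now on all functions are restricted to $\Lambda$, and expectations and influences are taken in $\Lambda$. As $\mu(\Lambda)\geq2^{-d}$, the set $U$ still has density $o(1)$. Applying Lemma~\ref{lem:bessel} to $R\cap\Lambda$, we get for any family as in that lemma that
\begin{equation}\label{eq:leafbessel}
\sum_i\E[1_R\psi_i]^2\leq2\cdot4^d.
\end{equation}

\paragraph{Many outputs have an influential variable.}
Call $i$ \emph{good} if $I^-(g_i)\leq K$ and $|\E[1_R\chi_i]|\leq n^{-1/4}$. At most $\eps n/2$ indices fail the first requirement, and by~\eqref{eq:leafbessel} only $O(\sqrt n)$ fail the second. So for large $n$ at least $(1+\eps/3)n$ indices are good.

For a good $i$, the identities~\eqref{eq:means}, applied in $\Lambda$, show that $\E f_i$ and $\E g_i$ are both $v/2+o(1)$. Also $\E[f_ig_i]=o(1)$. Hence $\Cov(f_i,g_i)\leq-p^2/4+o(1)$, and Lemma~\ref{lem:harris} gives a variable $j(i)$ with $\Inf_{j(i)}(f_i)>\tau$.

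\paragraph{Many pairs of outputs are correlated.}
Pair up good indices that have the same $j(i)$. At most $n$ are left over, so we get at least $\eps n/6$ disjoint pairs. For large $n$ the density of $U$ is at most $\eta$, so Lemma~\ref{lem:relative} applies to each pair $\{i,l\}$ and gives
\[
v\,\E[f_if_l]\geq\frac{v^2}4+\frac{\tau^2}8-o(1).
\]
Since $2f_i-1_V=1_U+1_R\chi_i$, we have $1_U+1_R\chi_i\chi_l=4f_if_l-2f_i-2f_l+1_V$. Using $p\leq v\leq1$, it follows that
\[
\E[1_R\chi_i\chi_l]=4\,\E[f_if_l]-v+o(1)\geq\frac{\tau^2}2-o(1)\geq\frac{\tau^2}4.
\]
The pairs are disjoint and $G$ is $4$-balanced, so the products $\chi_i\chi_l$ satisfy the hypothesis of Lemma~\ref{lem:bessel}. Now~\eqref{eq:leafbessel} gives $\frac{\eps n}6\cdot\frac{\tau^4}{16}\leq2\cdot4^d$, which is false for large $n$.\qed

\begin{thebibliography}{99}
\bibitem{Berkowitz} S.~Berkowitz. On some relationships between monotone and non-monotone circuit complexity. Technical report, University of Toronto, 1982.
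\bibitem{BBL} A.~Blum, C.~Burch and J.~Langford. On learning monotone Boolean functions. In \emph{FOCS}, 1998.
\bibitem{BKKM} M.~Braverman, S.~Khot, G.~Kindler and D.~Minzer. Improved monotonicity testers via hypercube embeddings. In \emph{ITCS}, 2023.
\bibitem{CGGKW} C.~Canonne, E.~Grigorescu, S.~Guo, A.~Kumar and K.~Wimmer. Testing $k$-monotonicity. arXiv:1609.00265, 2016.
\bibitem{CGLLS} Z.~Chen, S.~Guo, Q.~Li, C.~Lin and X.~Sun. New distinguishers for negation-limited weak pseudorandom functions. arXiv:2203.12246, 2022.
\bibitem{DM} J.~Ding and E.~Mossel. Mixing under monotone censoring. arXiv:1311.5945, 2013.
\bibitem{FF} Y.~Fei and R.~Ferreira Pinto Jr. On the spectral expansion of monotone subsets of the hypercube. arXiv:2505.02685, 2025.
\bibitem{Fischer} M.~Fischer. The complexity of negation-limited networks: a brief survey. In \emph{Automata Theory and Formal Languages}, 1975.
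\bibitem{Friedgut} E.~Friedgut. Boolean functions with low average sensitivity depend on few coordinates. \emph{Combinatorica} 18, 1998.
\bibitem{GGM} O.~Goldreich, S.~Goldwasser and S.~Micali. How to construct random functions. \emph{J.~ACM} 33, 1986.
\bibitem{GI} O.~Goldreich and R.~Izsak. Monotone circuits: one-way functions versus pseudorandom generators. \emph{Theory of Computing} 8, 2012.
\bibitem{GMOR} S.~Guo, T.~Malkin, I.~C.~Oliveira and A.~Rosen. The power of negations in cryptography. In \emph{TCC}, 2015.
\bibitem{Harris} T.~E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56, 1960.
\bibitem{HILL} J.~H{\aa}stad, R.~Impagliazzo, L.~Levin and M.~Luby. A pseudorandom generator from any one-way function. \emph{SIAM J. Comput.} 28, 1999.
\bibitem{Jones} C.~Jones. A noisy-influence regularity lemma for Boolean functions. arXiv preprint, 2016.
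\bibitem{KMSen} N.~Keller, E.~Mossel and A.~Sen. Geometric influences II: correlation inequalities and noise sensitivity. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50, 2014.
\bibitem{Markov} A.~A.~Markov. On the inversion complexity of a system of functions. \emph{J.~ACM} 5, 1958.
\bibitem{MSSV} D.~Miller, A.~Scrivener, J.~Stern and M.~Venkitasubramaniam. On negation complexity of injections, surjections and collision-resistance in cryptography. Cryptology ePrint Archive, Report 2016/192.
\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\end{thebibliography}
\end{document}
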